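\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{rems}[pro]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Os}{\mathcal{O}}

\title[$L^\infty$ cohomology in o-minimal structures]{$L^\infty$ cohomology is intersection cohomology in every o-minimal structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M\subset\R^n$ be a bounded manifold definable in an arbitrary o-minimal structure. We prove that the $L^\infty$ cohomology of $M$ is the cohomology of the normalization of its closure. In particular, the $L^\infty$ forms on a compact definable pseudomanifold compute its intersection cohomology in the maximal perversity. The main step is to show that every definable germ has a Lipschitz deformation retraction preserving given definable subsets.
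\end{abstract}

\maketitle

\section{Introduction}

Cheeger \cite{c} discovered that the $L^2$ forms on a space with conical singularities compute a topological invariant, the intersection cohomology of Goresky and MacPherson \cite{gm}. Similar theorems were then found for $L^p$ forms on other model singularities, such as horns \cite{y}.

For bounded forms, G. Valette \cite{v1} was able to dispense with metric models. He proved that the $L^\infty$ cohomology of the regular part of any compact subanalytic pseudomanifold is its intersection cohomology in the maximal perversity. The key point is that subanalytic germs can be contracted by Lipschitz maps. Such contractions have since been applied to stratified bounded forms \cite{sv}, to flat currents \cite{t}, to isoperimetric inequalities \cite{dh}, and to $L^p$ cohomology for $p$ large or close to $1$ \cite{v2}.

The contractions used in these works come from the preparation theorem, and therefore require a polynomially bounded o-minimal structure. The final remarks of \cite{v1} ask whether the de Rham theorem and the Lipschitz retractions survive without this hypothesis. There are reasons for doubt. Once the exponential function is definable, the cusps $\{|y|\le x^z,\ x\geq0\}$, $z>1$, form a definable family with a continuum of Lipschitz types. Moreover, the theorem of \cite{v2} for large $p$ can then fail for every finite $p$ (Remarks \ref{rems}).

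We show that both statements hold in \emph{every} o-minimal structure on the real field (Theorems \ref{main} and \ref{retraction}). The de Rham theorem is proved for all bounded definable manifolds, with no pseudomanifold assumption, and it fails for every unbounded one. The retraction is $t$-Lipschitz at time $t$, like a homothety. Unlike that of \cite{v1}, it is obtained by integrating vector fields, and we do not claim that it is definable.

The idea is the following. If finitely many points move along definable arcs towards the origin, their mutual distances eventually decrease. By definable choice, any $N$ points close to the origin can thus be given velocities which are tangent to a prescribed stratification and which look like those of a homothety at each scale. We prove a finiteness principle which turns this information, for one value of $N$, into a monotone vector field (section \ref{sec_sel}). Its proof follows the inductive scheme of Fefferman, Israel and Luli \cite{fil} and of Fefferman and Shvartsman \cite{fs} for Lipschitz selections. The new difficulty is that the ratios of the homotheties are unbounded and depend on the scale. The resulting fields are only H\"older, and a separate argument is needed to keep their trajectories in the strata (section \ref{sec_ret}). After that, we conclude along the lines of \cite{v1}.

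\section{Definitions and the main result}

We fix an o-minimal structure on $(\R,+,\cdot)$, to which the word ``definable'' refers. The facts that we use about it are listed in the Appendix. By \cite{sp}, we may enlarge the structure so that $\exp$ and $\log$ are definable, and we do so.

\subsection{$L^\infty$ cohomology groups.}
Let $M$ be a $C^1$ submanifold of $\R^n$, with the induced metric. If $M$ is not $C^\infty$, we give it a compatible $C^\infty$ structure. For a $j$-form $\omega$, let $|\omega(x)|$ be the norm of the multilinear map $\omega(x)$, and let $|\omega|_\infty$ be its essential supremum.

\begin{dfn}
We write $\Omega^j_\infty(M)$ for the space of smooth $j$-forms $\omega$ such that $|\omega|_\infty$ and $|d\omega|_\infty$ are finite. The cohomology $H^\bullet_\infty(M)$ of this complex is the {\bf $L^\infty$ cohomology} of $M$.
\end{dfn}

\subsection{Normalizations, intersection homology, and the main theorem.}

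\begin{dfn}\label{dfn_norm}
Let $M$ be a bounded definable $C^1$ submanifold of $\R^n$ and $X=cl(M)$. A {\bf normalization} of $(X,M)$ is a compact polyhedron $\Xt$ with a continuous finite-to-one map $\pi:\Xt\to X$, which is a homeomorphism above $M$, such that every point of $\Xt$ has a basis of open neighborhoods $W$ for which $W\cap\pi^{-1}(M)$ is nonempty and connected.
\end{dfn}

Normalizations always exist (section \ref{sec_norm}). Given a definable set $X$, let $X_{reg}$ be the set of points where $X$ is a $C^k$ manifold. Here $k\ge1$ is any fixed integer, and $k=\infty$ is allowed if the structure has $C^\infty$ cell decomposition. A compact definable set $X$ is an $l$-dimensional {\bf pseudomanifold} if $X_{reg}$ has pure dimension $l$ and $\dim (X\setminus X_{reg})\le l-2$. We then denote by $I^tH^j(X)$ the dual of the real intersection homology group $I^tH_j(X)$ of \cite{gm}, for the maximal perversity $t=(0,1,\dots,l-2)$.

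\begin{thm}\label{main}
Let $M$ be a bounded $C^1$ submanifold of $\R^n$, definable in an o-minimal structure, and let $\Xt$ be a normalization of $(cl(M),M)$. For every $j$,
$$H^j_\infty(M)\simeq H^j(\Xt;\R).$$
In particular, for every compact definable pseudomanifold $X$,
$$H^j_\infty(X_{reg})\simeq I^tH^j(X).$$
\end{thm}

The proof is completed in section \ref{sec_comp}.

\medskip
{\bf Notations and conventions.} $B(x,r)$ is the open Euclidean ball, and $\partial S:=cl(S)\setminus S$. If $\Pi$ is an orthogonal projection, then $\Pi^\perp:=Id-\Pi$. We set
$$\alpha:=3/4,\qquad \lambda(t):=(1+|\log t|)^2\quad(t>0).$$
Thus $\lambda(1/t)=\lambda(t)$, $\lambda(tt')\le\lambda(t)\lambda(t')$, and $t^c\lambda(t)\to0$ as $t\to0$ for every $c>0$. Sets and maps are definable only when this is said.

\section{Monotone selections}\label{sec_sel}

This section does not involve o-minimality. For each $x\in\R^n$, we are given a closed convex set $F(x)\subset\R^n$. A {\bf selection} of $F$ is a map $v$ with $v(x)\in F(x)$ on its domain. The letters $c$ and $C$, and the constants in $O(\cdot)$, depend on $n$ only.

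\subsection{Motions.}

\begin{dfn}
A {\bf configuration} is a finite collection $I$ of points $x\in\R^n$ and of scales $r>0$. A {\bf motion} of $I$ assigns a velocity $p(x)\in F(x)$ to each point and a rate $s(r)\in\R$ to each scale, in such a way that
\begin{align}
|p(x)-p(y)-s(r)(x-y)|&\le |x-y|\,\lambda(|x-y|/r) &&(x\ne y),\label{M1}\\
-1\le s(r')-s(r)&\le\lambda(r'/r) &&(r'\le r).\label{M2}
\end{align}
The motion has {\bf depth $\ell$} if it extends to $I\cup J$ for every configuration $J$ with at most $(n+4)^\ell$ elements.
\end{dfn}

The motions of $I$ of depth $\ell$ form a convex set, and their restrictions have depth $\ell$. If $I$ contains a point and a scale, then \eqref{M1} and \eqref{M2} bound every extension in terms of the given motion, so that this convex set is closed.

\begin{lem}\label{helly}
Assume that $I$ contains a point and a scale. Given a point $x$ and a scale $r$, every motion of $I$ of depth $\ell\ge1$ extends to a motion of $I\cup\{x,r\}$ of depth $\ell-1$.
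\end{lem}
\begin{proof}
For each $J$ with at most $(n+4)^{\ell-1}$ elements, the values $(p(x),s(r))$ of the extensions to $I\cup\{x,r\}\cup J$ form a compact convex subset of $\R^{n+1}$. Any $n+2$ of these sets meet, since $(n+2)(n+4)^{\ell-1}+2\le(n+4)^\ell$. By Helly's theorem, they all meet.
\end{proof}

We say that a map $w:B(x_0,r)\to\R^n$ is {\bf $K$-controlled} if for all $x,x'$
\begin{gather*}
|w(x)|\le Kr,\qquad |w(x)-w(x')|\le Kr^{1-\alpha}|x-x'|^\alpha,\\
\langle w(x)-w(x'),x-x'\rangle\ge-K|x-x'|^2.
\end{gather*}
For smooth $w$, the last condition means that $\langle Dw\,\xi,\xi\rangle\ge-K$ for all unit vectors $\xi$. The $K$-controlled maps on a ball form a compact set for the uniform norm.

\begin{thm}\label{selection}
There are $N$ and $C$, depending only on $n$, with the following property. Let $\tau>0$ and $\Lambda\in\R$. Assume that every configuration made of the point $0$, the scale $\tau$, at most $N$ other points and at most $N$ other scales has a motion with $p(0)=0$ and $s(\tau)=\Lambda$. Then $F$ has a selection $v$ on $B(0,\tau)$ such that $x\mapsto v(x)-\Lambda x$ is $C$-controlled.
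\end{thm}

We argue by downward induction on the number of directions in which the velocity is free to vary. Set $\ell_{n+1}:=0$ and $\ell_k:=\ell_{k+1}+2^n+4$. For a constant $A=A(n)$ chosen below, we prove the following statements, for $k=n,\dots,0$ and all $F$.

\medskip
{\bf$(\textrm{A}_k)$} {\it Let $x_0,p_0\in\R^n$, $r_0>0$, $s_0\in\R$, and let $V\subset\R^n$ be a $k$-dimensional vector space. Assume that for each $h\in V$ with $|h|\le Ar_0$, the configuration $\{x_0,r_0\}$ has a motion of depth $\ell_k$ with $p(x_0)=p_0+h$ and $|s(r_0)-s_0|\le1$. Then, for every finite set $E\subset B(x_0,r_0)$, there is a smooth $C$-controlled map $w$ on $B(x_0,r_0)$ such that $p_0+s_0(x-x_0)+w(x)\in F(x)$ for all $x\in E$.}
\medskip

Theorem \ref{selection} follows from $(\textrm{A}_0)$, with $N=(n+4)^{\ell_0}$. Indeed, the conditions $\Lambda x+w(x)\in F(x)$ define closed subsets of the compact set of $C$-controlled maps, and any finitely many of these subsets meet.

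The rest of the section proves $(\textrm{A}_k)$, assuming $(\textrm{A}_{k+1})$ if $k<n$. Replace $F(x)$ with $(F(x_0+r_0x)-p_0-s_0r_0x)/r_0$, divide the scales by $r_0$, and subtract $s_0$ from the rates. This preserves \eqref{M1} and \eqref{M2}, so we may assume $x_0=p_0=0$, $r_0=1$ and $s_0=0$.

Let $U$ be the closed unit ball and $m:=\ell_{k+1}+2$. From now on, a {\bf ball} is a pair $B=(y,r)\in U\times(0,1]$, identified with $B(y,r)$. Let $\Delta_\ell(B)$ be the set of values $(p(y),s(r))$ of those motions of $\{y,r,1\}$ of depth $\ell$ which satisfy $|s(1)|\le1$. It is closed and convex, it decreases with $\ell$, and by \eqref{M2}
\begin{equation}\label{rates}
-2\le s\le2\lambda(r)\qquad\text{for }(p,s)\in\Delta_\ell(y,r).
\end{equation}

\subsection{A field of free directions.}

\begin{lem}\label{planes}
If $A$ is large enough, there are a map $u:U\to\R^n$ with $|u|\le C$ and $k$-dimensional vector spaces $V(y)$, $y\in U$, with orthogonal projections $\Pi(y)$, such that:
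\begin{enumerate}
\item for every ball $(y,r)$ and every $h\in V(y)$ with $|h|\le1$, there is $s$ such that $(u(y)+h,s)\in\Delta_{m+1}(y,r)$;
\item $|u(y)-u(y')|+\|\Pi(y)-\Pi(y')\|\le C|y-y'|^\alpha$;
\item $|\Pi(y)(u(y)-u(y'))|\le C|y-y'|$.
\end{enumerate}
\end{lem}
\begin{proof}
We use the following result \cite[Theorem 1.1]{fs}. Consider a map from a metric space to the nonempty compact convex subsets of $\R^n$. If its restriction to every set of at most $2^n$ points has a $K$-Lipschitz selection, then it has a $\gamma K$-Lipschitz selection, where $\gamma$ depends only on $n$.

In this proof, the constants $c$ do not depend on $A$. Let $h_0,\dots,h_k\in V$ be the vertices of a regular simplex centered at $0$, with $|h_i|=A$ (take $h_0=0$ if $k=0$). By Lemma \ref{helly}, the given motion with $p(0)=h_i$ extends to any $2^n$ points of $U$ with depth $m+2$. By \eqref{M1} for $r=1$, the extension satisfies $|p(y)-p(y')|\le c|y-y'|^\alpha$ and $|p(y)-h_i|\le c$. Apply the quoted theorem to the metric $|y-y'|^\alpha$ and to the sets
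$$\{p:\ |p-h_i|\le c,\ (p,s)\in\Delta_{m+2}(y,1)\text{ for some }s\}.$$
We get selections $u_0,\dots,u_k$ with H\"older constant at most $c$. Let $b(y)$ be the barycenter of the simplex with vertices $u_i(y)$, and let $V(y)$ be the direction of its affine span. By convexity and Lemma \ref{helly}, every point of this simplex is the first component of an element of $\Delta_{m+1}(y,r)$.

We now move $b$ inside the simplex so as to get $(3)$. As in Young's construction of the integral, this is possible because $2\alpha>1$. Extend the $u_i$ to $\R^n$ by composing them with the nearest point map onto $U$, and mollify them at scale $2^{-j}$, $j\ge0$. Let $b_j$ and $\Pi_j$ be the barycenter and the projection attached to the mollified vertices. For $A$ large, the projection is a smooth function of the vertices, with derivative at most $1$, as long as they are within distance $c$ of the $h_i$. Hence $\Pi$ is $\alpha$-H\"older and
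$$|b_j-b|+\|\Pi_j-\Pi\|\le c2^{-\alpha j},\qquad \|Db_j\|+\|D\Pi_j\|\le c2^{(1-\alpha)j}.$$
Set $g_0:=b_0$ and $g_{j+1}:=b_{j+1}+\Pi_{j+1}(g_j-b_{j+1})$. Since $|g_{j+1}-b_{j+1}|\le|g_j-b_j|+c2^{-\alpha j}$, we have $|g_j-b_j|\le c$. It follows that $\|Dg_{j+1}\|\le\|Dg_j\|+c2^{(1-\alpha)j}$, so $\|Dg_j\|\le c2^{(1-\alpha)j}$. Also,
$$g_{j+1}-g_j=\Pi_{j+1}^\perp(b_{j+1}-b_j)+(\Pi_{j+1}-\Pi_j)(g_j-b_j)=O(2^{-\alpha j}).$$
Thus $g_j$ converges to an $\alpha$-H\"older map $u$, with $u(y)-b(y)\in V(y)$ and $|u-b|\le c$. This gives $(2)$. It also gives $(1)$ for $A$ large, since for $k\geq1$ the simplex contains the ball of radius $A/2n$ about $b(y)$ in its affine span.

Differentiating the identity $\Pi_{j+1}(g_{j+1}-g_j)=0$, we find
$$\Pi_{j+1}Dg_{j+1}-\Pi_jDg_j=(\Pi_{j+1}-\Pi_j)Dg_j-(D\Pi_{j+1})(g_{j+1}-g_j).$$
This is $O(2^{(1-2\alpha)j})$, so $\|\Pi_jDg_j\|\le c$. Given $y\ne y'$, choose $j$ with $2^{-j}$ comparable to $|y-y'|$. Then $\|\Pi(y)Dg_j\|\le c$ on the segment $[y,y']$. Moreover, for $i\ge j$, we have on this segment
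$$|\Pi(y)(g_{i+1}-g_i)|=|(\Pi(y)-\Pi_{i+1})(g_{i+1}-g_i)|\le c2^{-\alpha j}2^{-\alpha i}.$$
Hence $|\Pi(y)(u-g_j)|\le c2^{-j}$ there, and $(3)$ follows.
\end{proof}

The constant $A$ is now fixed. For a ball $B=(y,r)$, we set
$$G_\ell(B):=\{(q,s):\ q\in V(y)^\perp,\ |q|\le1,\ (u(y)+q,s)\in\Delta_\ell(B)\}.$$
This set is compact and convex. For $\ell\le m+1$, it contains an element with $q=0$.

Define a metric $\mathbf d$ on the set of balls by adding $1$ to the hyperbolic distance between distinct points of the half-space $\R^n\times(0,\infty)$. If $B=(y,r)$ and $B'=(y',r')$ are distinct and $\delta=|y-y'|$, then $\lambda(r'/r)\le\mathbf d(B,B')^2$. If $\delta\ge r'$, we also have $\lambda(\delta/r')\le\mathbf d(B,B')^2$.

\begin{lem}\label{transfer}
Let $B=(y,r)$ and $B'=(y',r')$ be balls, $\delta=|y-y'|$, and $1\le\ell\le m+1$. For each $(q,s)\in G_\ell(B)$ there is $(q',s')\in G_{\ell-1}(B')$ such that
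\begin{equation}\label{T1}
|s'-s|\le C\,\mathbf d(B,B')^2,\qquad|q'-q|\le C\delta^\alpha,
\end{equation}
and such that, if $\delta\le7r$, the map $L(z):=u(y)+q+s\Pi^\perp(y)(z-y)$ satisfies
\begin{equation}\label{T2}
|u(y')+q'-L(y')|\le C(r+r^\alpha|q|).
\end{equation}
\end{lem}

We shall say that $(q',s')$ is a {\bf transfer} of $(q,s)$ to $B'$. Note that $q'=q$ when $y'=y$.

\begin{proof}
We may assume $B\ne B'$. Lemma \ref{helly} provides $(p',s'')\in\Delta_{\ell-1}(B')$ with $|s''-s|\le\lambda(r'/r)$ and, by \eqref{M1} for the scales $1$ and $r$,
\begin{equation}\label{pprime}
|p'-u(y)-q|\le C\delta^\alpha,\qquad|p'-u(y)-q-s(y'-y)|\le\delta\lambda(\delta/r).
\end{equation}
If $\delta=0$, take $(q',s')=(q,s'')$. Otherwise put $a:=p'-u(y')$. By Lemma \ref{planes} $(2)$, there is $\kappa=C\delta^\alpha$ which bounds both $|a-q|$ and $|\Pi(y')a|$. By Lemma \ref{planes} $(1)$, $\Delta_{\ell-1}(B')$ has an element with first component $u(y')-\Pi(y')a/\kappa$. Give this element the weight $\kappa/(1+\kappa)$, and give $(p',s'')$ the weight $1/(1+\kappa)$. Their barycenter is $(u(y')+q',s')$, where
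$$q'=\frac{\Pi^\perp(y')a}{1+\kappa},\qquad|s'-s''|\le4\kappa\lambda(r').$$
Thus $|q'|\le1$ and $|q'-q|\le C\delta^\alpha$. The quantity $\delta^\alpha\lambda(r')$ is bounded if $\delta\le r'$, and is at most $\delta^\alpha\lambda(\delta)\lambda(\delta/r')\le C\mathbf d(B,B')^2$ otherwise. This proves \eqref{T1}.

Assume $\delta\le7r$. Then $\kappa|q'|\le C(r+r^\alpha|q|)$, and $|s|r^\alpha\le C$ by \eqref{rates}. By \eqref{pprime} and Lemma \ref{planes} $(2)$, $(3)$,
\begin{align*}
\Pi^\perp(y')(p'-L(y'))&=s\,\Pi^\perp(y')\Pi(y)(y'-y)+O(r)=O(r),\\
\Pi(y')(L(y')-u(y'))&=\Pi(y')\Pi^\perp(y)\big(q+s(y'-y)\big)+O(r)=O(r+r^\alpha|q|).
\end{align*}
As $q'=\Pi^\perp(y')(p'-u(y'))-\kappa q'$, these estimates give \eqref{T2}.
\end{proof}

\subsection{Choice of the rates and of a covering.}
Let $I(B)\subset[1,\infty)$ be the compact interval of the numbers $\sqrt{s+3}$, $(q,s)\in G_m(B)$. Transferring an element of $G_{m+1}(B)$, we see that the distance between $I(B)$ and $I(B')$ is at most $C\mathbf d(B,B')$. Therefore
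$$\mu_B:=\sup_{B'}\big(\min I(B')-C\mathbf d(B,B')\big)$$
belongs to $I(B)$, and is a $C$-Lipschitz function of $B$. Choose $(q_B,s_B)\in G_m(B)$ with $s_B=\mu_B^2-3$, and set, for $B=(y,r)$,
$$L_B(z):=u(y)+q_B+s_B\Pi^\perp(y)(z-y).$$
Since $\mu_B\geq1$, we have
\begin{equation}\label{slow}
|s_B-s_{B'}|\le C\mu_B\,\mathbf d(B,B')^2.
\end{equation}

Let $A_1$ be a large constant. We call $B=(y,r)$ {\bf loose} if there is $(q,s)\in G_{m-1}(B)$ with
\begin{equation}\label{loose}
|q-q_B|\ge A_1r\,(\mu_B+|s-s_B|).
\end{equation}
If $k=n$, no ball is loose. In general, a loose ball provides one more free direction:

\begin{lem}\label{newdir}
If $A_1$ is large enough, $(y,r)$ is loose and $B'=(y,r')$ with $r'\le r$, then $G_{m-2}(B')$ contains an element $(q_{B'}+4Ar'e,s^*)$, where $e\in V(y)^\perp$ is a unit vector and $|s^*-s_{B'}|\le1$.
\end{lem}
\begin{proof}
Let $B=(y,r)$ and take $(q,s)$ as in \eqref{loose}. Transfer both $(q,s)$ and $(q_B,s_B)$ to $B'$. Their first components do not change, so one of the two transfers, say $(q',s')\in G_{m-2}(B')$, satisfies $|q'-q_{B'}|\ge|q-q_B|/2$. Here $\mathbf d(B,B')^2\le\lambda(r'/r)\le Cr/r'$. By \eqref{T1} and \eqref{slow},
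$$r'(1+|s'-s_{B'}|)\le Cr(\mu_B+|s-s_B|)\le\frac{2C}{A_1}|q'-q_{B'}|.$$
If $A_1\geq 8AC$, the required element lies on the segment from $(q_{B'},s_{B'})$ to $(q',s')$.
\end{proof}

Fix such an $A_1$. Fix also $c_*\in(0,1/2)$ such that $8n\sqrt r\,\lambda(r)\le1$ and $2A\sqrt r\le1$ for $r\le c_*$. Let $r_E\in(0,c_*)$ be so small that no ball of radius $r_E$ contains two points of $E$. For $y,z\in U$, set
\begin{gather*}
\rho_0(y):=\sup\big(\{r_E\}\cup\{r:(y,r)\text{ is loose}\}\big),\\
\rho(z):=\min\Big(c_*,\ \inf_{y\in U}\big(\rho_0(y)+|y-z|\big)\Big).
\end{gather*}
The function $\rho$ is $1$-Lipschitz, and $r_E\le\rho\le\rho_0$. Whitney's construction gives finitely many balls $B_\nu=(y_\nu,r_\nu)$, with $r_\nu=\rho(y_\nu)/2$ and with overlap at most $C$, and smooth functions $\varphi_\nu\ge0$ compactly supported in $B_\nu$, with $\sum\varphi_\nu=1$ on $U$ and $|\nabla\varphi_\nu|\le C/r_\nu$. On $B_\nu\cap U$ we have $r_\nu\le\rho\le3r_\nu$. We write $q_\nu,s_\nu,L_\nu$ for $q_{B_\nu},s_{B_\nu},L_{B_\nu}$.

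\begin{lem}\label{agree}
We have $|q_\nu|\le Cr_\nu^\alpha$ for all $\nu$. Moreover, for each $z\in U$ there is a ball $B=(y,2\rho)$, where $\rho=\rho(z)$, such that whenever $z\in B_\nu$:
\begin{gather*}
DL_\nu=s_\nu\Pi^\perp(y)+O(1),\qquad|s_\nu-s_B|\le C\mu_B,\\
|L_\nu(z)-L_B(z)|\le C\rho\mu_B,\qquad|\Pi(y)(L_\nu(z)-L_B(z))|\le C\rho.
\end{gather*}
\end{lem}
\begin{proof}
If $\rho=c_*$, take $y=z$: all the quantities involved are bounded, and $r_\nu\ge c_*/3$. Otherwise choose $y$ with $\rho_0(y)+|y-z|<2\rho$, so that $B$ is not loose. If $z\in B_\nu$, then $|y-y_\nu|\le7r_\nu$ and $\mathbf d(B,B_\nu)\le C$. The first line thus follows from Lemma \ref{planes} $(2)$, \eqref{rates} and \eqref{slow}.

Let $(q',s')\in G_{m-1}(B)$ be a transfer of $(q_\nu,s_\nu)$. Then $|s'-s_B|\le C\mu_B$, and since $B$ is not loose,
$$|q'-q_B|\le C\rho\mu_B\le C\rho^\alpha.$$
The failure of \eqref{loose} for an element with $q=0$ gives $|q_B|\le C\rho\lambda(\rho)\le C\rho^\alpha$. By \eqref{T1}, $|q_\nu|\le C\rho^\alpha$, which for $z=y_\nu$ is the first assertion. Now \eqref{T2} reads $L_\nu(y)=u(y)+q'+O(\rho)$. Hence
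$$L_\nu(z)-L_B(z)=(q'-q_B)+(s_\nu-s_B)\Pi^\perp(y)(z-y)+O(\rho).$$
The first two terms are $O(\rho\mu_B)$ and are orthogonal to $V(y)$.
\end{proof}

\subsection{Local selections and gluing.}

\begin{lem}\label{local}
For each $\nu$ there is a smooth $C$-controlled map $w_\nu$ on $B_\nu$ such that $v_\nu:=L_\nu+w_\nu$ is a selection of $F$ on $E\cap B_\nu$.
\end{lem}
\begin{proof}
Drop the index $\nu$ from $y_\nu,r_\nu,q_\nu,s_\nu$. Suppose first that $r\le r_E$. If $E\cap B_\nu$ is empty, take $w_\nu=0$. Otherwise it consists of one point $x$. Transfer $(q,s)$ to $(x,r)$. By \eqref{T2} and Lemma \ref{agree}, $F(x)$ has a point within $Cr$ of $L_\nu(x)$, so we can take $w_\nu$ constant.

Suppose now that $r>r_E$. As $r<\rho_0(y)$, some larger ball centered at $y$ is loose. Hence $k<n$, and by Lemmas \ref{newdir} and \ref{planes} $(1)$, the convex set $\Delta_{m-2}(B_\nu)$ contains elements
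$$(u(y)+q,s),\qquad(u(y)+q+4Are,s^*),\qquad(u(y)+h,s_h),$$
where $e\perp V(y)$ is a unit vector, $|s^*-s|\le1$, $h$ is any vector of $V(y)$ with $|h|\le1$, and $|s_h-s|\le4\lambda(r)$. Put $\theta:=\sqrt r$, and give these three elements the weights $1-\theta-t$, $t$ and $\theta$, where $0\le t\le1/2$. By the choice of $c_*$, the rate of the barycenter is within $1$ of $s$. Its velocity is $u(y)+(1-\theta)q+4Arte+\theta h$.

Recall that $m-2=\ell_{k+1}$ and $Ar\le\theta/2$. Hence, for each $h_0\in V(y)$ with $|h_0|\le1/2$, the hypothesis of $(\textrm{A}_{k+1})$ holds on $B_\nu$ for the space $V(y)\oplus\R e$, with
$$p_0=u(y)+(1-\theta)q+Are+\theta h_0,\qquad s_0=s.$$
Since $Are-\theta q=O(r)$, we obtain a smooth $C$-controlled map $w^{h_0}$ on $B_\nu$ such that
$$v^{h_0}(z):=u(y)+q+\theta h_0+s(z-y)+w^{h_0}(z)$$
is a selection of $F$ on $E\cap B_\nu$. If $k=0$, take $v_\nu=v^0$.

If $k>0$, it remains to cancel the term $s\Pi(y)(z-y)$. Let $f_1,\dots,f_k$ be an orthonormal basis of $V(y)$, and set
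$$t_i^\pm(z):=\frac1{2k}\mp\frac s\theta\langle z-y,f_i\rangle,\qquad v_\nu:=\sum_{i,\pm}t_i^\pm\,v^{\pm f_i/2}.$$
The $t_i^\pm$ have sum $1$, and are nonnegative on $B_\nu$ because $|s|r/\theta\le2\sqrt r\,\lambda(r)\le1/4n$. So $v_\nu$ is a selection on $E\cap B_\nu$. As $\sum t_i^\pm\theta(\pm f_i/2)=-s\Pi(y)(z-y)$, we have $v_\nu-L_\nu=\sum t_i^\pm w^{\pm f_i/2}$. This map is $C$-controlled, since $|\nabla t_i^\pm|\le1/r$.
\end{proof}

\begin{proof}[End of the proof of $(\textrm{A}_k)$]
The map $v:=\sum\varphi_\nu v_\nu$ is smooth on $B(0,1)$ and is a selection of $F$ on $E$. We check that it is $C$-controlled.

On $B_\nu\cap U$, the map $v_\nu-u$ is bounded by $Cr_\nu^\alpha$ and has $\alpha$-H\"older constant at most $C$, by Lemma \ref{agree} and \eqref{rates}. The same then holds for $\varphi_\nu(v_\nu-u)$ on $U$. The overlap being bounded, $v$ is bounded and $\alpha$-H\"older with constant $C$.

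Fix $z\in B(0,1)$, and let $B=(y,2\rho)$ be given by Lemma \ref{agree}. Since $\sum\nabla\varphi_\nu=0$, we have at $z$
$$Dv=\sum\varphi_\nu(DL_\nu+Dw_\nu)+\sum(L_\nu-L_B+w_\nu)\otimes\nabla\varphi_\nu.$$
Let $\xi$ be a unit vector and $t:=|\Pi^\perp(y)\xi|\le1$. As $s_B=\mu_B^2-3$, Lemmas \ref{agree} and \ref{local} give
$$\langle Dv\,\xi,\xi\rangle\ge(\mu_B^2-C\mu_B)t^2-C\mu_Bt-C\ge(\mu_Bt)^2-2C\mu_Bt-C.$$
The last expression is at least $-C^2-C$. This proves $(\textrm{A}_k)$, and hence Theorem \ref{selection}.
\end{proof}

\section{Lipschitz retractions}\label{sec_ret}

The goal of this section is the following result.

\begin{thm}\label{retraction}
Let $X_1,\dots,X_k$ be definable subsets of $\R^n$, let $x_0\in\R^n$ and let $\ep>0$. For every sufficiently small $\tau>0$ there are maps $\Phi_t:B(x_0,\tau)\to B(x_0,\tau)$, $t\in[0,1]$, fixing $x_0$, with $\Phi_0\equiv x_0$ and $\Phi_1=Id$, such that:
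\begin{enumerate}
\item $\Phi_t(X_i\cap B(x_0,\tau))\subset X_i$ for all $i$ and all $t>0$;
\item $|\Phi_t(x)-\Phi_t(x')|\le t\,|x-x'|$;
\item $|\Phi_t(x)-\Phi_{t'}(x)|\le(1+\ep)\tau\,|t-t'|$.
\end{enumerate}
\end{thm}

We shall integrate monotone vector fields tangent to a stratification. Their trajectories remain in the closures of the strata, but could reach the frontiers in finite time. To prevent this, we place moving barriers at distances $\sigma_1(t)>\sigma_2(t)>\cdots$ from the frontiers and prescribe the normal velocity on each barrier. We first show that the barriers can be moved so slowly that they never reach $0$.

\subsection{Osgood germs.}
An {\bf Osgood germ} is a positive definable germ $\vartheta$ at $0^+$ such that $\int_0d\sigma/\vartheta(\sigma)=\infty$. The germ $\sigma$ is an example. As any two definable germs are comparable, sums and positive multiples of Osgood germs are Osgood. If $\vartheta$ is Osgood and $f$ is a bounded definable germ, then
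\begin{equation}\label{osg}
\vartheta(\sigma)f'(\sigma)\to0\qquad(\sigma\to0).
\end{equation}
Otherwise $f'$ would have constant sign and satisfy $|f'|\ge c/\vartheta$ for some $c>0$, so $f$ would be unbounded. In particular, $\vartheta$ tends to $0$.

\begin{lem}\label{wf}
Let $f:Z\times(0,1)\to\R$ be definable, with $f(z,\sigma)\to0$ as $\sigma\to0$ for each $z$. There are a finite partition of $Z$ into definable $C^1$ manifolds and a countable set $\Os$ of Osgood germs with the following property. For each $z\in Z$ there is $\vartheta\in\Os$ such that, for $\sigma$ small,
$$|d_zf(z,\sigma)|\le\vartheta(\sigma)\,|\partial_\sigma f(z,\sigma)|,$$
where $d_z$ is the derivative along the piece containing $z$.
\end{lem}
\begin{proof}
We take $\Os$ stable under sums, so that constant factors depending on $z$ do not matter. By cell decomposition and induction on $\dim Z$, we may assume that $Z$ is open in $\R^d$, and we may remove from it a definable subset of smaller dimension. We may therefore assume the following on a band $\{z\in Z,\ 0<\sigma<\sigma_0(z)\}$, with $\sigma_0$ positive and continuous. The function $f$ is $C^2$, and $\partial_\sigma f$ has constant nonzero sign (if it vanishes identically, so does $f$). Each function $\vartheta_i:=|\partial_{z_i}f/\partial_\sigma f|$ is either identically zero or positive, and its partial derivatives have constant signs.

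We claim that a positive $\vartheta_i(z,\cdot)$ is Osgood. Take a compact segment $I\subset Z$, parallel to the $i$-th axis and with endpoint $z$, along which $\vartheta_i(\cdot,\sigma)\ge\vartheta_i(z,\sigma)$ for small $\sigma$. For small $a>0$, the level set $|f|=a$ contains the graph of a function $\sigma_a$ over $I$, and $\sigma_a\to0$ uniformly as $a\to0$. Since $|\sigma_a'|\ge\vartheta_i(z,\sigma_a)>0$, the integral of $d\sigma/\vartheta_i(z,\sigma)$ over $\sigma_a(I)$ is at least the length of $I$. This proves the claim.

Finally, each $z\in Z$ lies in a closed box contained in $Z$ with rational vertices. By monotonicity, the germ $\vartheta_i(z,\cdot)$ is bounded by the sum of the germs $\vartheta_i(z',\cdot)$ over the vertices $z'$. Countably many germs are thus enough.
\end{proof}

\subsection{Some preliminaries on lifting velocities.}
Put $\Sigma_p:=(0,1)^{p+1}$, with coordinates $(\tau,\sigma_1,\dots,\sigma_p)$.

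\begin{dfn}
A {\bf test} over $\Sigma_p$ consists of a definable set $Y\subset\Sigma_p\times\R^d$, a finite partition of $Y$ into definable $C^1$ manifolds, and finitely many definable functions $g_i:Y\to\R$ which are bounded above and are $C^1$ on each piece. A vector $w$ tangent to a piece is {\bf good} if $dg_i(w)\ge-1$ for all $i$. A vector $\beta\in\R^{p+1}$ {\bf passes} the test at $b\in\Sigma_p$ if it has a good lift $(\beta,\dot y)$ at every point $(b,y)\in Y$.
\end{dfn}

The set of pairs $(b,\beta)$ such that $\beta$ passes a given test at $b$ is definable.

\begin{lem}\label{test0}
Given a test over $\Sigma_0$, the vector $\beta=\tau$ passes it at $\tau$ for all small $\tau$.
\end{lem}
\begin{proof}
Otherwise, definable choice gives a $C^1$ arc $\gamma(\tau)=(\tau,y(\tau))$, defined for small $\tau$ and lying in one piece, along which $\beta=\tau$ has no good lift. Each $\tau(g_i\circ\gamma)'(\tau)$ has a limit in $[-\infty,\infty]$ as $\tau\to0$. This limit is not negative, because $g_i$ is bounded above. Hence $\tau\gamma'(\tau)$ is a good lift for small $\tau$, a contradiction.
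\end{proof}

\begin{lem}\label{testp}
For every test $\T$ over $\Sigma_p$, $p\ge1$, there are a test $\T'$ over $\Sigma_{p-1}$ and a countable set $\Os$ of Osgood germs with the following property. If $\beta$ passes $\T'$ at $b$, there is $\vartheta\in\Os$ such that, for every Osgood germ $\Theta\ge\vartheta$, the vector $(\beta,\Theta(\sigma))$ passes $\T$ at $(b,\sigma)$ for all small $\sigma$.
\end{lem}
\begin{proof}
Let $Z$ be the set of $z=(b,\beta)\in\Sigma_{p-1}\times\R^p$ such that the fiber $Y_{(b,\sigma)}$ is nonempty for all small $\sigma$. If $z\notin Z$, this fiber is empty for all small $\sigma$, and there is nothing to prove.

We first reduce to two points in each fiber. For $z\in Z$ and $y\in Y_{(b,\sigma)}$, let $I(y)$ be the set of $\theta\in\R$ such that $(\beta,\theta)$ has a good lift at $(b,\sigma,y)$. As the projection of a polyhedron, it is a closed interval, possibly empty. Set $a^-:=\sup_y\inf I(y)$ and $a^+:=\inf_y\sup I(y)$, in $[-\infty,\infty]$. Choose definably $y^\pm(z,\sigma)\in Y_{(b,\sigma)}$ with
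$$\inf I(y^-)\ge\min(a^-,2)-\sigma,\qquad\sup I(y^+)\le\max(a^+,-2)+\sigma.$$
If $|\theta|\le1$, $\theta-\sigma\in I(y^-)$ and $\theta+\sigma\in I(y^+)$, then $a^-\le\theta\le a^+$, which means that $(\beta,\theta)$ passes $\T$. If $\Theta\ge2\sigma$ is Osgood, so are $\Theta\pm\sigma$. It thus suffices to ensure that $\Theta(\sigma)\in I(y^\pm(z,\sigma))$ for small $\sigma$, for both signs and all sufficiently large Osgood germs $\Theta$.

Let $G$ run through the functions $G(z,\sigma)=g_i(b,\sigma,y^\pm(z,\sigma))$, and let $\overline G(z)\in[-\infty,\infty)$ be the limit of $G$ as $\sigma\to0$. Put $f:=G-\overline G$ where $\overline G$ is finite, and $f:=e^G$ elsewhere. Partition $Z$ into definable $C^1$ manifolds $S$ such that:
\begin{itemize}
\item on a band $\{z\in S,\ 0<\sigma<\sigma_0(z)\}$, each map $(z,\sigma)\mapsto(b,\sigma,y^\pm(z,\sigma))$ is $C^1$ and takes its values in one piece of $Y$;
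\item each $\overline G$ is either $-\infty$ on $S$, or finite and $C^1$ on $S$;
\item the conclusion of Lemma \ref{wf} holds for each $f$.
\end{itemize}
Let $\T'$ consist of $Z$, this partition, and the functions $2\overline G$, replaced with $0$ where they are infinite. Let $\Os$ be the set of finite sums of $\sigma$ and of the germs given by Lemma \ref{wf}.

Assume that $\beta$ passes $\T'$ at $b$ and that $z=(b,\beta)\in Z$. Then $\beta$ has a good lift $w$ at the point $z$ itself. The image of $(w,\Theta(\sigma))$ under the derivative of $(z,\sigma)\mapsto(b,\sigma,y^\pm)$ is a lift of $(\beta,\Theta(\sigma))$. On this lift, $dg_i$ takes the value $d_zG(w)+\Theta\,\partial_\sigma G$. If $\overline G(z)$ is finite, this value is
$$d\overline G(w)+d_zf(w)+\Theta\,\partial_\sigma f,$$
which tends to $d\overline G(w)\ge-1/2$ by Lemma \ref{wf} and \eqref{osg}. Otherwise it is $(d_zf(w)+\Theta\,\partial_\sigma f)/f$, with $f>0$ and $\partial_\sigma f>0$ for small $\sigma$. By Lemma \ref{wf}, this is nonnegative as soon as $\Theta$ exceeds a suitable element of $\Os$. The two lifts are therefore good for small $\sigma$.
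\end{proof}

\subsection{Lipschitz retractions of definable germs.}

\begin{proof}[Proof of Theorem \ref{retraction}]
We may assume $x_0=0$ and $\ep\le1/2$. It is enough to obtain $(3)$ with the constant $(1+3\ep)/(1-\ep)$ in place of $1+\ep$. Take a definable $C^1$ stratification of $\R^n$, compatible with the $X_i$ and $\{0\}$, in which the closure of each stratum is a union of strata. For $x$ in a stratum $S$, put $\zeta(x):=\min(1,d(x,\partial S))$. Refine the strata into definable $C^1$ manifolds $S'$ on which $\zeta$ is $C^1$. Let $N$ and $C$ be as in Theorem \ref{selection}, and set $\Lambda:=C/\ep$.

\medskip
\noindent{\bf Step 1: a test which produces motions.}
Let $Y$ be the set of all tuples
$$(\tau,\sigma_1,\dots,\sigma_N,x_1,\dots,x_N,r_1,\dots,r_N)\in\Sigma_N\times(\R^n)^N\times(0,\infty)^N,$$
and put $x_0=0$, $r_0=\tau$. The bounded function $\chi(t):=\log t/(1+|\log t|)$ has derivative $1/(t\lambda(t))$. Consider the products by $\Lambda$ of the following functions, extended by $0$:
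\begin{itemize}
\item $\log(r_j/r_i)$ and $\pm\chi(r_j/r_i)$, on the set where $r_j\le r_i$;
\item $\pm2\chi(|x_i-x_j|/r_l)$ and the coordinates of $\pm2n\,(x_i-x_j)/|x_i-x_j|$, on the set where $x_i\ne x_j$.
\end{itemize}
Partition $Y$ so that they are $C^1$ on the pieces, compatibly with all the conditions $x_i\in S'$, $x_i=x_j$, $r_i\le r_j$ and $\zeta(x_i)=\sigma_j$. This defines a test $\T_N$ over $\Sigma_N$.

Given a good vector, set $p(x_i):=\Lambda\dot x_i$ and $s(r_i):=\Lambda\dot r_i/r_i$. Equal points or scales receive equal values. The first family of functions gives \eqref{M2}. If we write $x_i-x_j=r_l\,t\,e$ with $t>0$ and $|e|=1$, then
$$p(x_i)-p(x_j)-s(r_l)(x_i-x_j)=\Lambda\,|x_i-x_j|\,\big((\dot t/t)\,e+\dot e\big).$$
The second family gives $\Lambda|\dot t/t|\le\lambda(t)/2$ and $\Lambda|\dot e|\le1/2$, so \eqref{M1} holds as well.

Moreover, $\dot x_i$ is tangent to the stratum $S$ of $x_i$. Suppose that $\zeta(x_i)=\sigma_j=|x_i-z|$ with $z\in\partial S$. The function $\zeta-|\cdot-z|$ on $S$ is maximal at $x_i$, and $d\zeta(\dot x_i)=\dot\sigma_j$. Hence
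\begin{equation}\label{normal}
\langle\dot x_i,x_i-z\rangle=\sigma_j\dot\sigma_j.
\end{equation}

\medskip
\noindent{\bf Step 2: the barriers.}
Applying Lemma \ref{testp} repeatedly, we get tests $\T_{N-1},\dots,\T_0$ and $N$ countable sets of germs. Taking partial sums, we find Osgood germs $\Theta_1\le\Theta_2\le\cdots$ which eventually exceed each element of these sets. Let $\tau$ be small enough for Lemma \ref{test0} to apply to $\T_0$.

We construct inductively $C^1$ functions $\sigma_j:[0,1]\to(0,1/j)$, with $\sigma_j<\sigma_{j-1}$ for $j>1$ and $\theta_j:=-\sigma_j'/2>0$, and Borel sets $[0,1]=J_0\supset J_1\supset\cdots$ of measure greater than $1/2$, such that
\begin{equation}\label{pass}
(\tau,\theta_{j_1}(t),\dots,\theta_{j_p}(t))\ \text{ passes }\T_p\text{ at }\ (\tau,\sigma_{j_1}(t),\dots,\sigma_{j_p}(t))
\end{equation}
whenever $t\in J_j$, $0\le p\le N$ and $j_1<\dots<j_p\le j$.

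Assume this done up to $j-1$. Let $J(i,\delta)$ be the set of $t\in J_{j-1}$ such that, for all $p<N$, all $j_1<\dots<j_p<j$ and all $\sigma<\delta$, the vector $(\tau,\theta_{j_1}(t),\dots,\theta_{j_p}(t),\Theta_i(\sigma))$ passes $\T_{p+1}$ at $(\tau,\sigma_{j_1}(t),\dots,\sigma_{j_p}(t),\sigma)$. This set is Borel, since it is cut out in $J_{j-1}$ by continuous preimages of definable sets. By Lemma \ref{testp}, each $t\in J_{j-1}$ belongs to $\bigcup_{\delta>0}J(i,\delta)$ for all large $i$. We can thus choose $i$, and then $\delta$, such that $J_j:=J(i,\delta)$ has measure greater than $1/2$ and $\Theta_i$ is positive and $C^1$ on $(0,\delta)$. Let $\sigma_j$ solve $\sigma_j'=-2\Theta_i(\sigma_j)$, with a sufficiently small initial value in $(0,\delta)$. It remains positive on $[0,1]$ because $\Theta_i$ is Osgood. This completes the induction. The set $J_\infty:=\bigcap J_j$ has measure at least $1/2$.

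\medskip
\noindent{\bf Step 3: the vector fields.}
For $x$ in a stratum $S$, let $F_t(x)$ be the set of $p\in T_xS$ such that, for all $j$ and all $z\in\partial S$,
\begin{equation}\label{barrier}
\zeta(x)=|x-z|=\sigma_j(t)\quad\Longrightarrow\quad\langle p,x-z\rangle=\sigma_j(t)\theta_j(t).
\end{equation}
For given $t$, each point $x$ involves at most one index $j$, so $N$ points involve at most $N$ indices. By \eqref{pass} for $p=N$, Step 1 and \eqref{normal}, the family $\Lambda F_t$ satisfies the hypothesis of Theorem \ref{selection} for every $t\in J_\infty$. Dividing by $\Lambda$, we see that $F_t$ has a selection in the compact metric space $\mathcal V$ of maps $v$ on $B(0,\tau)$ such that $v-Id$ is $\ep$-controlled.

The pairs $(t,v)\in[0,1]\times\mathcal V$ such that $v$ is a selection of $F_t$ form a Borel set. Indeed, tangency to the strata is a closed condition, and the set where \eqref{barrier} fails for some $(j,x,z)$ is a countable union of compact sets. By the Jankov--von Neumann measurable selection theorem \cite[Theorem 18.1]{k} and Lusin's theorem, there are a compact set $J\subset J_\infty$ of measure $|J|\ge1/3$ and a continuous map $J\to\mathcal V$, $t\mapsto v_t$, such that $v_t$ is a selection of $F_t$. Put $v_t:=0$ for $t\notin J$. For $t\in J$ we have $v_t(0)=0$ and
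\begin{equation}\label{mono}
\langle v_t(x)-v_t(x'),x-x'\rangle\ge(1-\ep)|x-x'|^2,\qquad|v_t(x)|\le|x|+\ep\tau.
\end{equation}

\medskip
\noindent{\bf Step 4: the flow.}
By Carath\'eodory's theorem, the equation $x'=-v_t(x)$ has local solutions. Set $a(t):=\exp(-(1-\ep)|J\cap[0,t]|)$. By \eqref{mono}, any two solutions satisfy
\begin{equation}\label{contract}
|x(t)-\tilde x(t)|\le a(t)\,|x(0)-\tilde x(0)|.
\end{equation}
As $0$ is a solution, each initial value in $B(0,\tau)$ determines a unique solution on $[0,1]$.

Let $x(0)$ lie in a stratum $S$. We first show that $x(t)\in cl(S)$. Put $D(t):=d(x(t),cl(S))$, and let $y$ be a point of $cl(S)$ nearest to $x(t)$. As long as $D(t)<\tau-|x(0)|$, the point $y$ lies in $B(0,\tau)$. The stratum of $y$ is contained in $cl(S)$, so $x(t)-y$ is orthogonal to it, and hence to $v_t(y)$. For almost every such $t$,
$$\tfrac12(D^2)'(t)=-\langle v_t(x(t))-v_t(y),x(t)-y\rangle\le0.$$
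Therefore $D\equiv0$.

We next show that $x(t)\notin\partial S$, assuming this set to be nonempty. Put $\psi(t):=d(x(t),\partial S)$ and choose $j$ with $\sigma_j(0)\le\psi(0)$. Suppose that $\psi(t)=\sigma_j(t)$ for some $t<1$. Then $x(t)\in S$. Since $J$ is compact and $v_t$ is continuous on $J$, we have for small $h>0$
$$x(t+h)=x(t)-h'v_t(x(t))+o(h),\qquad h':=|J\cap[t,t+h]|\le h.$$
The one-sided derivative of $d(\cdot,\partial S)$ at $x$ in a direction $\xi$ is the minimum of $\langle\xi,x-z\rangle/|x-z|$ over the nearest points $z$. By \eqref{barrier}, we get
$$\psi(t+h)\ge\sigma_j(t)-h\theta_j(t)+o(h),$$
whereas $\sigma_j(t+h)=\sigma_j(t)-2h\theta_j(t)+o(h)$. Thus $\psi>\sigma_j$ immediately after $t$. It follows that $\psi\ge\sigma_j>0$ on $[0,1]$, so the flow preserves $S$.

\medskip
\noindent{\bf Step 5: conclusion.}
The point $x(t)$ depends on $t$ only through $a(t)$. We may therefore define $\Phi_{a(t)}(x(0)):=x(t)$. This gives maps $\Phi_a$ for $a\in[a_1,1]$, where $e^{-1}\le a_1\le e^{-1/6}$. They preserve the strata and, by \eqref{contract}, they satisfy $(2)$. By \eqref{mono}, almost everywhere,
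$$|\partial_a\Phi_a(x)|\le\frac{a\tau+\ep\tau}{(1-\ep)a}\le\frac{1+3\ep}{1-\ep}\,\tau.$$
The image of $\Phi_{a_1}$ lies in $B(0,a_1\tau)$. The same construction on this smaller ball gives maps $\Phi'_a$, and we set $\Phi_{a_1a}:=\Phi'_a\circ\Phi_{a_1}$. Both estimates are preserved. Repeating this defines $\Phi_a$ for all $a\in(0,1]$, and we put $\Phi_0:=0$.
\end{proof}

\section{Normalizations}\label{sec_norm}

Let $M$ be a bounded definable $C^1$ submanifold of $\R^n$, let $X=cl(M)$, and let $i:M\to X$ be the inclusion. We denote by $\R_M$ the constant sheaf on $M$. The construction below is that of \cite[section 4]{gm}, written so as to allow a frontier of codimension one.

\begin{pro}\label{norm}
The pair $(X,M)$ has a normalization, and every normalization satisfies $H^j(\Xt;\R)\simeq H^j(X;i_*\R_M)$. If $X$ is a pseudomanifold and $M=X_{reg}$, these groups are isomorphic to $I^tH^j(X)$.
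\end{pro}
\begin{proof}
Triangulate $X$ so that the dense open subset $M$ is a union of open simplices. For an open simplex $\sigma$, let $St(\sigma)$ be its open star, and let $\Gamma(\sigma)$ be the finite set of connected components of $St(\sigma)\cap M$. If $\sigma'$ is a face of $\sigma$, the inclusion $St(\sigma)\subset St(\sigma')$ induces a map $\Gamma(\sigma)\to\Gamma(\sigma')$. Glue the sets $cl(\sigma)\times\Gamma(\sigma)$ by means of these maps. We obtain a compact polyhedron $\Xt$ and a finite-to-one map $\pi:\Xt\to X$. This map is a homeomorphism above $M$, since $\Gamma(\sigma)$ has one element when $\sigma\subset M$. For $\gamma\in\Gamma(\sigma)$, the open star of the simplex $(\sigma,\gamma)$ meets $\pi^{-1}(M)$ exactly in $\pi^{-1}(\gamma)$. Shrinking this star towards a point of the simplex gives the neighborhoods required in Definition \ref{dfn_norm}.

Now let $\pi$ be any normalization and let $W\subset X$ be open. Every locally constant function on $\pi^{-1}(W\cap M)$ extends uniquely to a locally constant function on $\pi^{-1}(W)$. Hence $\pi_*\R_{\Xt}=i_*\R_M$. As $\pi$ is proper with finite fibers, its higher direct images vanish, which gives the first isomorphism.

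Assume that $X$ is an $l$-dimensional pseudomanifold and that $M=X_{reg}$. Then $M$ contains all the open simplices of dimension $l$ or $l-1$. Removing the $(l-2)$-skeleton does not disconnect any component of the manifold $St(\sigma)\cap M$. The polyhedron built above is therefore obtained by gluing the closed $l$-simplices along their $(l-1)$-faces. This is the normalization of \cite[section 4]{gm}, for which it is shown there that $H_j(\Xt)\simeq I^tH_j(\Xt)\simeq I^tH_j(X)$.
\end{proof}

\section{Computation of the $L^\infty$ cohomology groups}\label{sec_comp}

\subsection{Weakly differentiable forms.}
Let $\Ob^j_\infty(M)$ be the space of bounded measurable $j$-forms on $M$ whose exterior differential, taken in the sense of distributions, is also a bounded measurable form.

\begin{lem}\label{reg}
For every $C^1$ submanifold $M$ of $\R^n$, the inclusion $\Omega^\bullet_\infty(M)\to\Ob^\bullet_\infty(M)$ induces isomorphisms in cohomology.
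\end{lem}
\begin{proof}
We may replace the metric with an equivalent smooth one. De Rham's regularization \cite[\S15]{dr} provides linear operators $\mathcal R$ and $\mathcal A$ with $\mathcal R-Id=d\mathcal A+\mathcal Ad$, such that $\mathcal R\omega$ is always smooth and $\mathcal A\omega$ is smooth when $\omega$ is. They can be chosen so as to map bounded forms to bounded forms (see the section on regularizing operators in \cite{v2}, which includes $p=\infty$). Then $\mathcal R$ is a homotopy inverse of the inclusion.
\end{proof}

\subsection{Proof of the de Rham theorem.}

\begin{thm}[Poincar\'e Lemma]\label{poincare}
Let $M$ be a definable $C^1$ submanifold of $\R^n$, let $x_0\in cl(M)$ and let $\ep>0$. For all small $\tau>0$, the manifold $W:=M\cap B(x_0,\tau)$ has the following property. Every closed form $\omega\in\Omega^j_\infty(W)$, $j\ge1$, is the differential of a form $\eta\in\Ob^{j-1}_\infty(W)$ such that
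$$|\eta|_\infty\le(1+\ep)\,\frac\tau j\,|\omega|_\infty.$$
Consequently, the complex $\Ob^\bullet_\infty(W)$ is exact in positive degrees.
\end{thm}
\begin{proof}
Apply Theorem \ref{retraction} to $M$, and set $\Phi_t:=Id$ for $1\le t<2$. We get a locally Lipschitz map $\Phi:W\times(0,2)\to W$. The form $\Phi^*\omega$ is defined almost everywhere. It is closed in the sense of distributions, as one sees by mollifying $\Phi$ in charts. Write $\Phi^*\omega=\omega_1+dt\wedge\omega_2$, where $\omega_1$ and $\omega_2$ do not contain $dt$. For $t>1$ we have $\omega_1=\omega$ and $\omega_2=0$. For $t<1$ we have, almost everywhere,
$$|\omega_1|\le t^j|\omega|_\infty,\qquad|\omega_2|\le(1+\ep)\tau\,t^{j-1}|\omega|_\infty.$$
Thus $\eta:=\int_0^1\omega_2\,dt$ satisfies the required bound.

Let $\varphi$ be a smooth form of degree complementary to $j$, with compact support in a chart of $W$. As $\Phi^*\omega$ is closed, the function $t\mapsto\int\omega_1(\cdot,t)\wedge\varphi$ has distributional derivative $(-1)^j\int\omega_2(\cdot,t)\wedge d\varphi$. This function is $O(t^j)$ near $0$ and equals $\int\omega\wedge\varphi$ for $t>1$. Hence $\int\omega\wedge\varphi=(-1)^j\int\eta\wedge d\varphi$, that is, $d\eta=\omega$. The last assertion follows from Lemma \ref{reg} applied to $W$.
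\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X=cl(M)$. For $W$ open in $X$, let $\mathcal F^j(W)$ be the space of $j$-forms on $W\cap M$ which belong to $\Ob^j_\infty(W'\cap M)$ for some neighborhood $W'$ of each point of $W$. This defines sheaves $\mathcal F^j$ on $X$. They are fine, since their sections can be multiplied by smooth functions on $\R^n$. As $X$ is compact, $\mathcal F^j(X)=\Ob^j_\infty(M)$.

The kernel of $d:\mathcal F^0\to\mathcal F^1$ is $i_*\R_M$. By Theorem \ref{poincare},
$$0\longrightarrow i_*\R_M\longrightarrow\mathcal F^0\overset{d}{\longrightarrow}\mathcal F^1\overset{d}{\longrightarrow}\cdots$$
is therefore a fine resolution. Together with Lemma \ref{reg}, this gives $H^j_\infty(M)\simeq H^j(X;i_*\R_M)$. Both assertions now follow from Proposition \ref{norm}.
\end{proof}

\begin{rems}\label{rems}
$(1)$ A definable manifold has finite dimensional $L^\infty$ cohomology if and only if it is bounded. Indeed, if $M$ is unbounded, so is one of its finitely many components. The functions $(1+|x|^2)^{a/2}$, $0<a\le1$, have bounded differentials, and every nontrivial linear combination of them is unbounded on this component. By Lemma \ref{reg}, $H^1_\infty(M)$ is infinite dimensional.

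$(2)$ For subanalytic pseudomanifolds, Theorem \ref{main} also holds for $L^p$ cohomology when $p$ is large \cite{v2}. In our generality, $p=\infty$ is the only possible exponent. Put $g(t):=t(1-t)$ and
$$M:=\{(t,\,g(t)a,\,e^{-1/g(t)}b):\ 0<t<1,\ a,b\in S^1\}\subset\R^5.$$
The closure $X$ of $M$ is the suspension of a torus and is its own normalization, so $I^tH^1(X)=H^1(X;\R)=0$. The angular form of the variable $a$ is closed and is not exact on $M$. Its norm is $1/g$, while the volume density is comparable to $g\,e^{-1/g}$. It thus defines a nonzero $L^p$ cohomology class for every $p<\infty$.

$(3)$ The factor $\tau/j$ in Theorem \ref{poincare} cannot be lowered, as Stokes' formula shows for the volume form of $\R^j$.
\end{rems}

\section{Appendix: o-minimal structures}

An {\bf o-minimal structure} on the real field is a sequence of Boolean algebras of subsets of $\R^n$, $n\geq1$, which contains the algebraic sets, is stable under products and linear projections, and whose subsets of $\R$ are the finite unions of points and intervals. Its members, and the maps whose graphs are members, are called {\bf definable}. We have used the following facts, for which we refer to \cite{d,dm}. None of them requires a growth condition.
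\begin{itemize}
\item ({\it monotonicity}) A definable germ at $0^+$ is $C^1$, monotone and of constant sign. In particular, it has a limit in $[-\infty,\infty]$.
\item ({\it cell decomposition}) Given finitely many definable sets and maps and a finite $k$, there is a decomposition into $C^k$ cells which is compatible with the sets and on whose cells the maps are $C^k$.
\item ({\it stratification}) Given finitely many definable subsets of $\R^n$, there is a finite partition of $\R^n$ into definable $C^1$ submanifolds, compatible with them, in which the closure of each piece is a union of pieces.
\item ({\it choice}) Every definable family of nonempty sets has a definable selection.
\item ({\it triangulation}) A compact definable set has a finite triangulation compatible with finitely many given definable subsets.
\end{itemize}
Finally, every o-minimal structure on the real field is contained in one in which the exponential function is definable, namely its Pfaffian closure \cite{sp}.

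\end{document}
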